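# A short proof of the theorem of Gallego and Purnaprajna on canonical rings

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $S$ be a regular surface of general type whose canonical system has no base points, and suppose that its canonical morphism has degree $n$ onto a surface of minimal degree $r$. Gallego and Purnaprajna (see [GP1], Theorem 2.1) found the number of generators of the canonical ring $R$ of $S$ in every degree, in terms of $n$ and $r$. The aim of this note is to give a short proof of their theorem, with the same hypotheses and including the minimality of the generators.

The study of the generators of $R$ goes back to Kodaira (see [Kod]) and Bombieri (see [Bo]). For regular surfaces with base-point-free canonical system, Ciliberto (see [Ci]) and Green (see [G]) showed that degrees $1$ and $2$ suffice, with two possible exceptions: canonical double planes, and canonical covers of surfaces of minimal degree $r\ge2$. The theorem of Gallego and Purnaprajna settles these cases. Its authors later treated triple covers in higher dimension (see [GP2]) and the generators of degree $2$ of irregular covers (see [GP3]).

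The only earlier proof of the full theorem that we know is the one in [GP1]. It restricts the canonical morphism to a cover $\pi:C\to\mathbf P^1$ by a canonical curve and determines the splitting type of $\pi_*\mathcal O_C$ and part of its algebra structure. It then computes the images of multiplication maps on $C$ case by case, and lifts the answers to $S$ by diagram chases and Kawamata–Viehweg vanishing.

We replace these steps by one observation about the quotient $A=R/(x,y,z)$ by three canonical sections without common zeros. Serre duality makes the products $A_m\times A_{4-m}\to A_4$ perfect pairings, and minimal degree gives $A_1A_1=0$. Then $A_1A_2$ is orthogonal to $A_1$, so it vanishes too. Hence all products of elements of positive degree lie in the line $A_4$, and the generators of $R$ can be read off from the dimensions
$$1,\quad r-1,\quad r(n-2),\quad r-1,\quad 1$$
of the graded pieces of $A$. Once $S$ is replaced by its minimal resolution, the proof quotes only Bertini's theorem, Serre duality, Riemann–Roch, and the characterization of rational normal curves by their degree.

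The ingredients are known; what we contribute is their combination into a proof of this theorem. The duality of $A$ expresses the Gorenstein property of $R$ (see [GW] and [Ca]), but we prove it directly. Our argument applies Serre duality to a kernel bundle, as Green does in [G]; see also [Kon] for the use of Koszul cohomology on canonical rings. Viewing a quotient by three elements as the first cohomology of a rank $2$ bundle is a device used on $\mathbf P^2$ in [HMNW]. The equality $A_1A_1=0$ reflects a familiar property of coordinate rings of varieties of minimal degree, and we check it on the rational normal curve already used in [GP1]. Artinian Gorenstein quotients are applied in [DZ] to a neighboring problem, that of subcanonical divisors on varieties of minimal degree.

Section 1 fixes notation and collects standard facts. In Section 2 we prove the theorem. We end by noting that the same duality also recovers the result of Ciliberto and Green.

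**Convention.** The ground field $\mathbf k$ is algebraically closed of characteristic $0$, and surfaces are irreducible and projective.

## 1. Preliminaries

Throughout, $S$ is a surface of general type with at worst canonical singularities, such that $H^1(\mathcal O_S)=0$ and $K_S$ is base-point-free. Its canonical morphism $\varphi$ maps it onto a surface $Y\subset\mathbf P^{p_g-1}$, and $K_S^2=\deg\varphi\cdot\deg Y>0$. We write
$$\mathcal F(m)=\mathcal F\otimes K_S^{\otimes m},\qquad R_m=H^0(\mathcal O_S(m)),\qquad R=\bigoplus_m R_m .$$
Thus $R_m=0$ for $m<0$, and $R_1$ is the space of linear forms on $\mathbf P^{p_g-1}$. The product of two subspaces of a ring means the span of the products of their elements.

**1.1.** Canonical surface singularities are rational, and their minimal resolution is crepant. Passing to the minimal resolution of $S$ therefore preserves our hypotheses, as well as $R$, $Y$ and $\deg\varphi$. In all proofs we assume that $S$ is smooth.

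**1.2.** By Bertini's theorem, the divisor $C$ of a general $x\in R_1$ is a smooth irreducible curve. In particular, an element of $R_m$ that vanishes on $C$ belongs to $xR_{m-1}$.

**1.3.** *We have $H^1(\mathcal O_S(m))=0$ for all $m\in\mathbf Z$.* Indeed, for $m\le0$ the restriction $R_m\to H^0(\mathcal O_C(m))$ is onto, because its target is $\mathbf k$ if $m=0$ and is $0$ if $m<0$. The sequence
$$0\longrightarrow\mathcal O_S(m-1)\longrightarrow\mathcal O_S(m)\longrightarrow\mathcal O_C(m)\longrightarrow0$$
then embeds $H^1(\mathcal O_S(m-1))$ in $H^1(\mathcal O_S(m))$. Since $H^1(\mathcal O_S)=0$, the claim follows for $m\le 0$. Serre duality gives it for $m\ge1$.

**1.4.** Let $R_+$ be the ideal of elements of positive degree. Homogeneous elements of $R_+$ generate the algebra $R$ minimally if and only if their classes form a basis of $R_+/R_+^2$. Let $A$ be the quotient of $R$ by an ideal generated in degree $1$. In degrees at least $2$ this ideal is contained in $R_+^2$. So *the number of minimal generators of $R$ in a degree $m\ge2$ is $\dim\,(A_+/A_+^2)_m$.*

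## 2. Canonical covers of surfaces of minimal degree

The surface $Y$ has *minimal degree* $r$ if it has degree $r$ and spans $\mathbf P^{r+1}$. The result to be proved is the following.

**Theorem 2.1** (Gallego–Purnaprajna). *Let $S$ be a regular surface of general type, with at worst canonical singularities and with $K_S$ base-point-free. Suppose that its canonical morphism has degree $n$ onto a surface of minimal degree $r$. Then a minimal system of homogeneous generators of the canonical ring $R$ consists of a basis of $R_1$ together with*

1) *one element of degree $4$, if $(n,r)=(2,1)$;*
2) *$r(n-2)$ elements of degree $2$ and $r-1$ elements of degree $3$, if $(n,r)\ne(2,1)$.*

By 1.4, it is enough to understand one convenient quotient of $R$.

**Proposition 2.2.** *Under the hypotheses of Theorem 2.1, there are $x,y,z\in R_1$ such that $A=R/(x,y,z)$ has these properties:*

a) *The dimensions of $A_0,\dots,A_4$ are $1,\ r-1,\ r(n-2),\ r-1,\ 1$, and $A_m=0$ for $m>4$.*

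b) *$A_+^2=0$ if $(n,r)=(2,1)$, and $A_+^2=A_4$ otherwise.*

For this we need a lemma, in which the degree of $Y$ is arbitrary.

**Lemma 2.3.** *Let $S$ be as in Section 1, let $x,y,z\in R_1$ have no common zero on $S$, and let $A=R/(x,y,z)$.*

a) *$\dim A_4=1$, and multiplication $A_m\times A_{4-m}\to A_4$ is a perfect pairing for every $m\in\mathbf Z$. In particular, $A_m=0$ for $m>4$.*

b) *$\dim A_1=p_g-3$ and $\dim A_2=K_S^2-2p_g+4$.*

*Proof.* Define a vector bundle $E$ by the exact sequence
$$0\longrightarrow E\longrightarrow\mathcal O_S(-1)^{\oplus3}\xrightarrow{\ (x,y,z)\ }\mathcal O_S\longrightarrow0. \tag{2.3.1}$$
By 1.3, its twists give exact sequences
$$0\longrightarrow H^0(E(m))\longrightarrow R_{m-1}^{\oplus3}\xrightarrow{\ (x,y,z)\ }R_m\longrightarrow H^1(E(m))\longrightarrow0. \tag{2.3.2}$$
The connecting maps commute with multiplication by elements of $R$. So, if $\xi\in H^1(E)$ is the image of $1\in R_0$, then $a\mapsto a\xi$ is an isomorphism $A_m\cong H^1(E(m))$.

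The bundle $E$ has rank $2$ and determinant $\mathcal O_S(-3)$, so the wedge product identifies $E^*$ with $E(3)$. Serre duality therefore says that
$$H^1(E(m))\times H^1(E(4-m))\xrightarrow{\ \wedge\ }H^2(K_S)\cong\mathbf k$$
is perfect. As a pairing between $A_m$ and $A_{4-m}$, it is
$$(a,b)\longmapsto a\xi\wedge b\xi=\lambda(ab),\qquad\text{where }\lambda(c)=\xi\wedge c\xi\ \text{ for } c\in A_4 .$$
Since $A_0=\mathbf k$, the case $m=0$ shows that $\lambda:A_4\to\mathbf k$ is an isomorphism. This proves a).

Any two canonical sections have a common zero, because $K_S^2>0$. Hence $x,y,z$ are linearly independent and $\dim A_1=p_g-3$. The dual of (2.3.1), twisted by $-1$, is
$$0\longrightarrow\mathcal O_S(-1)\longrightarrow\mathcal O_S^{\oplus3}\longrightarrow E(2)\longrightarrow0,$$
so $h^0(E(2))=3$ by 1.3. As $h^1(\mathcal O_S(2))=0$ and $h^2(\mathcal O_S(2))=\dim R_{-1}=0$, Riemann–Roch gives $\dim R_2=K_S^2+p_g+1$. Now (2.3.2) yields
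$$\dim A_2=(K_S^2+p_g+1)-3p_g+3=K_S^2-2p_g+4.\qquad\square$$

(2.4) *Proof of Proposition 2.2.* Take $x$ and $C$ as in 1.2. The irreducible curve $\Gamma=\varphi(C)$ is the support of a hyperplane section of $Y$, so its degree is at most $r$. It spans the hyperplane $\{x=0\}\cong\mathbf P^r$, since by 1.2 a linear form vanishing on $\Gamma$ is a multiple of $x$. An irreducible curve of degree at most $r$ that spans $\mathbf P^r$ is a rational normal curve of degree $r$ (see [Ha], Proposition 18.9). So, in coordinates $u,v$ on $\Gamma\cong\mathbf P^1$, the elements of $R_1$ restrict to all the binary forms of degree $r$.

Choose $y,z\in R_1$ restricting to $u^r$ and $v^r$. Then $x,y,z$ have no common zero on $S$, and Lemma 2.3 applies. Since $p_g=r+2$ and $K_S^2=nr$, it gives a).

Let $a,b\in R_1$. Every monomial of degree $2r$ in $u,v$ is divisible by $u^r$ or by $v^r$. Hence there are $c,d\in R_1$ such that the quadratic form $ab-yc-zd$ vanishes on $\Gamma$. The corresponding element of $R_2$ vanishes on $C$, so it lies in $xR_1$. Thus
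$$A_1A_1=0 .$$
It follows that the subspace $A_1A_2$ of $A_3$ is annihilated by $A_1$. Since $A_1\times A_3\to A_4$ is perfect,
$$A_1A_2=0 .$$
Therefore $A_+^2=A_1A_3+A_2A_2$, a subspace of the line $A_4$. Both pairings are perfect, so this subspace is zero exactly when $A_1=A_2=0$. By a), that means $r=1$ and $n=2$. This proves b). $\square$

(2.5) *Proof of Theorem 2.1.* By 1.4, the minimal generators of degree $1$ form a basis of $R_1$, and those of higher degree are counted by $A_+/A_+^2$. We apply Proposition 2.2. If $(n,r)=(2,1)$, this space is $A_4$, of dimension $1$. Otherwise it is $A_1\oplus A_2\oplus A_3$, with $\dim A_2=r(n-2)$ and $\dim A_3=r-1$. $\square$

The proof of the theorem is now complete. In [GP1], Corollary 2.8, the theorem is combined with the result of Ciliberto and Green to give the criterion below. With Lemma 2.3 at hand, their result need not be quoted.

**Corollary 2.6.** *Let $S$ be as in Section 1. Then $R$ needs a generator of degree greater than $2$ exactly when $\varphi$ has degree $2$ onto $\mathbf P^2$ or $Y$ has minimal degree $r\ge2$.*

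*Proof.* If $Y$ has minimal degree, apply Theorem 2.1. Otherwise put $s=p_g-2$, so that $s\ge2$ and $\deg Y\ge s+1$. Choose general $x,y,z\in R_1$ and let $A=R/(x,y,z)$. By Lemma 2.3 we have $A_1\ne0$, and hence $A_4=A_1A_3$. It remains to show that $A_3=A_1A_2$. An element $a\in A_1$ is orthogonal to $A_1A_2$ if and only if $aA_1$ is orthogonal to $A_2$, that is, if and only if $aA_1=0$. So we take $a\in R_1$ with $aR_1\subset(x,y,z)$ and prove that $a\in(x,y,z)$.

By the general position theorem (see [ACGH], Chapter III, §1), the set $\Delta=Y\cap\{x=y=0\}$ consists of $\deg Y$ points of $\mathbf P^{s-1}$, any $s$ of which span $\mathbf P^{s-1}$. Let $V$ be the space of functions $b/z$ on $\Delta$, with $b\in R_1$. It has dimension $s$, and a nonzero element of $V$ has at most $s-1$ zeros. Our assumption on $a$ implies that $fV\subset V$, where $f=a/z$.

Given $p,q\in\Delta$, choose a nonzero $g\in V$ vanishing at $s-1$ points of $\Delta\setminus\{p,q\}$. Then $g(q)\ne0$. The function $(f-f(p))g\in V$ has at least $s$ zeros, so it is zero, and $f(q)=f(p)$. Thus $f$ is a constant $t$. The linear form $a-tz$ vanishes on $\Delta$, hence on its span $\{x=y=0\}$, and so $a\in(x,y,z)$. $\square$
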